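\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\tn}{\vert\kern-0.25ex\vert\kern-0.25ex\vert}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Partial gluings and the Thurston semi-norm]{Partial gluings of tiles\\ and\\ the zeros of the Thurston semi-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chazottes, Gambaudo and Gautero: a finite set of polygons tiles the plane by translations exactly when its asymptotic Thurston semi-norm has a zero, and the zeros are the tile frequencies of the invariant measures. We extend the semi-norm from non-negative cycles to all non-negative chains by counting the interior vertices of partial gluings. The theorem then follows from two averaging arguments, with no reduction to Wang tiles.
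\end{abstract}

\keywords{Tilings, invariant measures, branched surfaces, translation surfaces.}

\maketitle

\section{Introduction}

Let $\Pp=\{p_1,\dots,p_n\}$ be a finite family of indexed polygons of $\RR^2$ with colored edges, the \emph{prototiles}. A \emph{tile} is a translate of a prototile, with the same index and colors. A \emph{patch} is a set of tiles such that:
\begin{itemize}
\item their interiors are pairwise disjoint;
\item the intersection of any two of them is a union of common vertices and of common edges with matching colors.
\end{itemize}
A \emph{tiling} is a patch that covers the plane, and $\Omega$ is the set of tilings. Berger \cite{Berger} showed that the emptiness of $\Omega$ is undecidable, and that some families tile the plane but never periodically. Chazottes, Gambaudo and Gautero \cite{CGG} expressed the existence of a tiling as the vanishing of a convex function of finitely many variables. This note gives a short proof of their theorem. We first fix the notation.

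The Anderson--Putnam complex $AP$ (see \cite{AP,CGG}) is the disjoint union of the prototiles, in which two edges are identified whenever they have the same color and differ by a translation. A $2$-chain is a real combination $c=\sum c_jp_j$. Writing $\lambda$ for area, we put
\[
|c|=\sum_j|c_j|,\qquad \lambda(c)=\sum_j c_j\lambda(p_j).
\]
The chain $c$ is a cycle, $\partial c=0$, when it obeys the \emph{switching rules}: the faces on the two sides of each $1$-cell have the same total weight. Let $C^+$ be the cone of chains with non-negative coordinates, $H_2^+\subset C^+$ the cone of non-negative cycles, and $S_2=\{c\in H_2^+:|c|=1\}$.

Let $B_r$ be the closed disc of radius $r$ centered at $0$. For a patch $Q$, let $B_r[Q]$ be the set of its tiles that meet $B_r$. We use the following standard facts (see \cite{Sadun}). The space $\Omega$ is compact for the usual tiling metric, in which $B_r[T]=B_r[T']$ with $r>1$ implies that $T$ and $T'$ are at distance at most $1/r$. Translations act continuously. The map $\pr:\Omega\to AP$, which records the position of the origin in its tile, is continuous. Finally, if $\Omega\ne\emptyset$, the set $\Theta(\Omega)$ of translation-invariant probability measures is non-empty, since $\RR^2$ is amenable. The tile frequencies of $\mu\in\Theta(\Omega)$ form the chain
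\[
\Ev(\mu)=\sum_{j=1}^n\frac{\mu(\pr^{-1}(p_j))}{\lambda(p_j)}\,p_j .
\]

The \emph{asymptotic Thurston semi-norm} $\tn\cdot\tn$ is a continuous, convex and positively homogeneous function on $H_2^+$. It measures the least possible value of $-\chi$ for closed surfaces assembled from tiles in given proportions. Its definition is recalled in Section~\ref{norm}.

\begin{theo}[Chazottes--Gambaudo--Gautero]\label{main}
\leavevmode\\
The family $\Pp$ tiles the plane if and only if $H_2^+\neq\{0\}$ and $\tn\cdot\tn$ vanishes at some point of $S_2$. When this holds,
\[
\Ev(\Theta(\Omega))=\{c\in H_2^+:\ \lambda(c)=1,\ \tn c\tn=0\}.
\]
\end{theo}

For prototiles of unit area the right-hand side is the zero set in $S_2$, which is how the result is written in \cite{CGG}. For other areas, the rescaling $c\mapsto c/|c|$ identifies the two sets. The surfaces defining the semi-norm are those constructed for non-negative cycles in \cite{G} and \cite[Lemma~2.1]{CGG}: all tiles are positively oriented, and the projection to $AP$ may branch at vertices. The wording of the definition in \cite{CGG} also admits reversed tiles and asks for a local embedding. Section~\ref{discussion} shows that the theorem fails if reversed tiles are admitted or if branching is forbidden, so our reading is forced.

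The proof in \cite{CGG} first reduces the problem to Wang tiles through the deformations of Sadun and Williams \cite{SW}. It then uses the ergodic theorem, two auxiliary families of tiles, and the description of invariant measures by a tower of homology cones \cite{BG}. None of these is needed here. Our main step is to extend $\tn\cdot\tn$ to a convex Lipschitz function on all of $C^+$. This function can be evaluated on a finite patch, where it is bounded by the size of the boundary, and convexity gives one half of the theorem. For the other half, we carry the area measure of a surface directly to $\Omega$.

Several ideas are borrowed. The observation that a surface with small $|\chi|$ looks like the plane around most of its points comes from \cite[\S5]{CGG}. Taking a limit at a random base point is in the spirit of Benjamini and Schramm \cite{BS}. Deriving the switching rules from large patches is the usual F\o lner argument; see for instance \cite{HM}. In another setting, Calegari \cite{Calegari} also splits an Euler characteristic into a linear term and a concave count of discs.

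\section{The asymptotic Thurston semi-norm}\label{norm}

Thurston's semi-norm \cite{T} assigns to a homology class of a $3$-manifold the least complexity of a surface representing it. In \cite{CGG} the manifold is replaced by $AP$, and the complexity is stabilized over multiples of the class. We carry out this construction allowing surfaces with boundary. Let $s_j$ be the number of edges of $p_j$, and let $s=\max_j s_j$.

\medskip
\noindent $\bullet$ {\bf Partial gluings:}
Let $a\in C^+$ be integral. Take $a_j$ copies of $p_j$ for each $j$, and pair off \emph{some} of their edges. Two edges may be paired if they lie over the same $1$-cell of $AP$ and their tiles lie on opposite sides of it. Identifying paired edges by translation gives a compact oriented surface $\Gg$, not necessarily connected, which we call a \emph{gluing} of $a$. It is \emph{closed} if all edges are paired.

A vertex $z$ of $\Gg$ is \emph{interior} if its corners close up into a cycle. Since the identifications are translations, the total angle at $z$ is then $2\pi k_z$ for an integer $k_z\ge1$. Let $V(\Gg)$ be the number of interior vertices. The angles of all the corners add up to $2\pi\theta(a)$, where
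\[
\theta(a)=\sum_j a_j\Big(\frac{s_j}{2}-1\Big).
\]
A closed gluing $\Ff$ of $a$ has $\sum a_j$ faces and $\sum a_js_j/2$ edges, so
\begin{equation}\label{euler}
-\chi(\Ff)=\theta(a)-V(\Ff)=\sum_z(k_z-1).
\end{equation}
The middle expression makes sense for every gluing, and we define
\[
\Vert a\Vert=\theta(a)-\max\{V(\Gg):\ \Gg\text{ is a gluing of }a\}.
\]

\begin{lemma}\label{basic}
Let $a,b\in C^+$ be integral.
\begin{enumerate}
\item[(i)] $0\le\Vert a+b\Vert\le\Vert a\Vert+\Vert b\Vert$.
\item[(ii)] $\big|\,\Vert a\Vert-\Vert b\Vert\,\big|\le s\,|a-b|$.
\item[(iii)] If $a$ is a cycle, then it has closed gluings, and $\Vert a\Vert$ is the least value of $-\chi$ among them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each interior vertex uses an angle of at least $2\pi$, which gives the first inequality. Disjoint unions give the second.

(ii) It suffices to treat $b=a+p_j$. From $a$ to $b$, the function $\theta$ increases by a number in $[0,s]$. So does the maximum of $V$: the extra tile can be left unglued, and deleting a tile from a gluing destroys at most $s$ interior vertices.

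(iii) By the switching rules, each $1$-cell has as many edges of tiles on one side as on the other. In any gluing the same is then true of the unpaired edges, so they can be paired as well. This does not affect the existing interior vertices. Hence the maximum of $V$ is attained by a closed gluing, and \eqref{euler} applies.
\end{proof}

\noindent $\bullet$ {\bf Stabilization:}
By (i), for integral $a\in C^+$ we may set
\[
\tn a\tn=\lim_{k\to\infty}\frac{\Vert ka\Vert}{k}\ \le\ \Vert a\Vert .
\]
This function is non-negative, homogeneous, subadditive and, by (ii), $s$-Lipschitz. It extends by homogeneity to the rational points of $C^+$, and then by continuity to all of $C^+$. The extension keeps these four properties, and in particular it is convex.

The cone $H_2^+$ is defined by finitely many linear equations and inequalities with integer coefficients, so its rational points are dense in it. By (iii), the restriction of $\tn\cdot\tn$ to $H_2^+$ is therefore the continuous homogeneous extension of $c\mapsto\lim_k\frac1k\min(-\chi(\Ff))$, where $\Ff$ runs over the closed gluings of $kc$. This is the asymptotic Thurston semi-norm of Theorem~\ref{main}.

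\section{Patches and translation surfaces}

Let $d$ be the largest diameter of a prototile.

\medskip
\noindent $\bullet$ {\bf Extending patches:}
Up to translation, there are finitely many patches $B_r[Q]$ with $Q$ covering $B_r$. Indeed, the number of their tiles is bounded by an area estimate, and any two of their tiles are joined by a chain of tiles with common vertices. The next lemma is the classical compactness argument for tilings (compare \cite[\S3.8]{GS}). It does not assume that $\Omega\neq\emptyset$.

\begin{lemma}\label{extend}
For every $r>0$ there is $R\ge r$ such that, for each patch $Q$ covering $B_R$, some $T\in\Omega$ satisfies $B_r[T]=B_r[Q]$.
\end{lemma}

\begin{proof}
Otherwise, for each integer $k\ge r$ there is a counterexample $Q_k$ covering $B_k$. Choose $u_k$ with $|u_k|\le d$ such that $Q_k+u_k$ has a vertex at $0$. By finiteness and a diagonal argument, there is a subsequence along which $B_\rho[Q_k+u_k]$ is eventually constant for every integer $\rho$. The union of these eventual values is a tiling $T$. For large $k$ in the subsequence, $B_{r+d}[T]=B_{r+d}[Q_k+u_k]$. Hence $B_r[T-u_k]=B_r[Q_k]$, a contradiction.
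\end{proof}

\noindent $\bullet$ {\bf Unrolling surfaces:}
A closed gluing $\Ff$ is a translation surface (see \cite{Zorich}), whose \emph{singular points} are the vertices with $k_z\geq2$. For $x\in\Ff$ and $v\in\RR^2$, let $x+v$ be the endpoint of the straight segment with vector $v$ issued from $x$, provided that this segment avoids the singular points. For fixed $v$, the map $x\mapsto x+v$ is defined outside finitely many segments, is injective, and is locally a translation. It therefore preserves area.

Let $\Ff_R$ be the set of points at distance more than $R$ from every singular point. For $x\in\Ff_{R+d}$, the map $v\mapsto x+v$ is defined on $B_{R+d}$ and is locally a translation; it need not be injective. Pull the tiles of $\Ff$ back by this map. A tile lifted at a point of $B_R$ lifts entirely, since its diameter is at most $d$. These lifts form a patch $Q_x$ covering $B_R$. Since $(x+v)+w=x+(v+w)$ when $|v|+|w|\le R+d$, we have
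\begin{equation}\label{shift}
B_\rho[Q_{x+v}]=B_\rho[Q_x-v]\qquad\text{if } x,\,x+v\in\Ff_{R+d}\ \text{ and }\ \rho+|v|\le R .
\end{equation}

\begin{lemma}\label{area}
For every closed gluing $\Ff$ and every $R>0$,
\[
\lambda(\Ff\setminus\Ff_R)\le2\pi R^2\,|\chi(\Ff)|.
\]
\end{lemma}

\begin{proof}
Each point outside $\Ff_R$ is joined to a nearest singular point $z$ by a straight segment of length at most $R$ containing no other singular point. Such segments issued from $z$ sweep out an area of at most $k_z\pi R^2\le 2(k_z-1)\pi R^2$. Sum over $z$ and use \eqref{euler}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent $\bullet$ {\bf From an invariant measure to a zero.}

\noindent Suppose that $\Omega\ne\emptyset$, and let $\mu\in\Theta(\Omega)$. For $T\in\Omega$ and $R\ge d$, let $a_R(T)\in C^+$ count the tiles of $B_R[T]$ by type. Those which are not contained in $B_R$ lie in an annulus of area $4\pi dR$, so there are $O(R)$ of them. Here and below the implied constants depend only on $\Pp$.

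Glue the tiles of $B_R[T]$ along their common edges. Each vertex of $T$ in $B_R$ becomes an interior vertex of angle $2\pi$. All the other corners, and all the unpaired edges, belong to the $O(R)$ tiles just mentioned. Hence
\begin{equation}\label{small}
\tn a_R(T)\tn\le\Vert a_R(T)\Vert=O(R),\qquad |\partial a_R(T)|=O(R).
\end{equation}
Up to an error $O(R)$, the $j$-th coordinate of $a_R(T)$ equals
\[
\frac{\lambda\{v\in B_R:\ \pr(T-v)\in p_j\}}{\lambda(p_j)} .
\]
By Fubini's theorem and the invariance of $\mu$,
\begin{equation}\label{mean}
\int_\Omega a_R\,d\mu=\pi R^2\Ev(\mu)+O(R).
\end{equation}
The left-hand side is a convex combination of the finitely many values of $a_R$. The functions $\tn\cdot\tn$ and $|\partial\,\cdot|$ are convex, homogeneous and Lipschitz on $C^+$, so \eqref{small} and \eqref{mean} give
\[
\pi R^2\,\tn\Ev(\mu)\tn=O(R),\qquad \pi R^2\,|\partial\Ev(\mu)|=O(R).
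\]
Letting $R\to\infty$, we find that $\Ev(\mu)\in H_2^+$ and $\tn\Ev(\mu)\tn=0$. Since $\lambda(a_R(T))=\pi R^2+O(R)$, equation \eqref{mean} also gives $\lambda(\Ev(\mu))=1$. In particular, $\Ev(\mu)/|\Ev(\mu)|$ is a zero in $S_2$.

\bigskip
\noindent $\bullet$ {\bf From a zero to an invariant measure.}

\noindent Let $c\in H_2^+$ be non-zero with $\tn c\tn=0$, rescaled so that $\lambda(c)=1$. We show that $\Omega\neq\emptyset$ and $c\in\Ev(\Theta(\Omega))$. Approximate $c$ by rational points of $H_2^+$ and apply Lemma~\ref{basic}(iii) to large multiples of them. This gives closed gluings $\Ff$ of cycles $a$ for which $a/\lambda(\Ff)$ is arbitrarily close to $c$ and $|\chi(\Ff)|/\lambda(\Ff)$ is arbitrarily small.

Fix an integer $r\ge2$, and take $R$ from Lemma~\ref{extend}. By Lemma~\ref{area} we can choose such a surface $\Ff$, with normalized area measure $m$, so that
\begin{equation}\label{choice}
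\Big|\frac{a}{\lambda(\Ff)}-c\Big|\le\frac1r,\qquad m(\Ff_{2R+d})\ge1-\frac1r .
\end{equation}
For each $x\in\Ff_{R+d}$, Lemma~\ref{extend} provides $T_x\in\Omega$ with $B_r[T_x]=B_r[Q_x]$. In particular, $\Omega\ne\emptyset$. For the remaining points $x$, let $T_x$ be one fixed tiling. The map $x\mapsto T_x$ is Borel if we choose the extension once for each of the finitely many translation classes of patches $B_r[Q_x]$. Let $\mu_r$ be the image of $m$ under this map. By compactness, a subsequence of $(\mu_r)$ converges weakly to a probability measure $\mu$ on $\Omega$.

\smallskip
\noindent\emph{The measure $\mu$ is invariant.} Fix $v\in\RR^2$ and a continuous function $f$ on $\Omega$, and let $r>|v|+1$. Since $x\mapsto x+v$ preserves $m$,
\[
\int_\Omega \big(f(T-v)-f(T)\big)\,d\mu_r(T)=\int_\Ff\big(f(T_x-v)-f(T_{x+v})\big)\,dm(x).
\]
If $x\in\Ff_{2R+d}$, then $x+v\in\Ff_{R+d}$, and by \eqref{shift} the tilings $T_x-v$ and $T_{x+v}$ agree on $B_{r-|v|}$. They are thus at distance at most $1/(r-|v|)$. By \eqref{choice} and the uniform continuity of $f$, the right-hand side tends to $0$ as $r\to\infty$. Hence $\mu\in\Theta(\Omega)$.

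\smallskip
\noindent\emph{Its frequencies are given by $c$.} For $x\in\Ff_{R+d}$, the point $\pr(T_x)$ is the image of $x$ under the natural projection $\Ff\to AP$. This projection sends $m$ to $\lambda(\Ff)^{-1}\sum_j a_j\,\lambda|_{p_j}$. By \eqref{choice}, the measures $\pr_*\mu_r$ therefore converge to $\sum_j c_j\,\lambda|_{p_j}$. As $\pr$ is continuous, this limit is $\pr_*\mu$. Thus $\Ev(\mu)=c$, and Theorem~\ref{main} is proved. \qed

\section{Discussion and examples}\label{discussion}

The proof gives an explicit bound when there is no tiling. If no patch covers $B_R$, then $\Ff_{R+d}$ is empty for every closed gluing $\Ff$, and Lemma~\ref{area} yields
\[
\tn c\tn\ \ge\ \frac{\lambda(c)}{2\pi(R+d)^2}\qquad\text{for all }c\in H_2^+ .
\]

We end with two examples, not used in the proof, which justify the class of surfaces in the definition of the semi-norm.

\medskip
\noindent $\bullet$ {\bf Reversed tiles cannot be admitted.}
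Let $\Pp$ consist of all $81$ unit squares with edge colors in $\{1,2,3\}$. We list colors in the order left, right, bottom, top. With the transpositions $\sigma=(1\,2)$ and $\tau=(1\,3)$, put
\[
w_i=(i,\sigma(i),i,\tau(i)),\qquad c=w_1+w_2+w_3\in H_2^+ .
\]
(Similar tiles built from permutations appear in \cite{HM}.) In a tiling by the $w_i$ alone, the north-east neighbor of $w_i$ would be both $w_{\sigma\tau(i)}$ and $w_{\tau\sigma(i)}$, and these differ for every $i$. An invariant measure with frequencies $c/3$ would be carried by such tilings. Hence $c/3\notin\Ev(\Theta(\Omega))$.

Now put $x_i=(\sigma(i),i,1,1)$, $y_i=(1,1,\tau(i),i)$ and $o=(1,1,1,1)$. The four tiles $w_i,x_i,y_i,o$ form a $2\times2$ torus. Each of the cycles $\sum x_i$, $\sum y_i$ and $3o$ is also represented by a union of tori. All these tori are locally embedded in $AP$, and
\[
c=\sum_i(w_i+x_i+y_i+o)-\sum_ix_i-\sum_iy_i-3o .
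\]
If reversed orientations were admitted, every multiple of $c$ would be represented by tori, and the semi-norm would be at most $0$ at $c/3$. The value $0$ contradicts the second assertion of the theorem. A negative value contradicts the first: adding copies of a surface with $\chi>0$ together with their reverses would make the semi-norm identically $-\infty$, although $\Pp$ tiles the plane.

\medskip
\noindent $\bullet$ {\bf Branching at vertices cannot be forbidden.}
Take a set of Wang tiles that tiles the plane but never periodically \cite{Berger}. Replace each square by a regular hexagon, with its four colors on two pairs of opposite edges and one fixed color on the third pair. The tilings by these hexagons correspond to the original Wang tilings.

In a closed gluing, a vertex $z$ is the origin of $k_z$ edges of the third kind. They all point in the same direction and have the same image in $AP$. If the projection to $AP$ were a local embedding at the vertices, every $k_z$ would equal $1$. The surface would then be a union of flat tori, and unrolling one of them would give a periodic tiling. So these hexagons tile the plane, but no non-empty closed gluing of them is locally embedded in $AP$.

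\end{document}
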